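\documentclass[11pt]{article}
\usepackage{amsthm,amsfonts,amsmath,amssymb}
\newtheorem{thm}{Theorem}[section]
\newtheorem{lem}[thm]{Lemma}
\newtheorem{cor}[thm]{Corollary}

\def\lg{\langle} \def\rg{\rangle}
\def\og{\overline G} \def\ok{\overline K} \def\on{\overline N}
\def\demo{\noindent{\bf Proof}\hskip10pt}
\def\qed{\hfill $\Box$}

\begin{document}
\title{On the Derived Group of a Finite Metahamiltonian $p$-Group}
\author{Claude}
\date{Autonomous unpublished manuscript}
\maketitle

\begin{abstract}
In a metahamiltonian group, each subgroup is abelian or normal. An
and Zhang proved that a finite $p$-group has this property exactly
when all its non-abelian subgroups contain the derived group. We give
a short proof which, apart from elementary facts, needs only that a
Hamiltonian group contains $Q_8$.

\medskip
\noindent{\bf Keywords} metahamiltonian groups, derived group,
quaternion group

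\noindent{\it 2020 Mathematics subject classification:} 20D15.
\end{abstract}

\baselineskip=16pt

\section{Introduction}

Groups having only normal subgroups are said to be Dedekindian, and
the non-abelian ones among them Hamiltonian. The finite ones were
determined by Dedekind \cite{Ded} in 1897. Asking for normality of
the non-abelian subgroups only, we obtain the metahamiltonian groups.
We count abelian groups as metahamiltonian.

Their study goes back to Romalis and Sesekin \cite{RS} in the 1960s.
Kuzennyi and Semko investigated the soluble case in a series of
papers, including \cite{KS}. A survey is given in \cite{DGM}, and
Brescia, Ferrara and Trombetti \cite{BFT} have written a full account
of the structure theory. For finite $p$-groups, the main result of An
and Zhang \cite[Theorem 3.5]{AZ} is the following characterization.
It is used throughout the classification by Fang and An \cite{FA}.

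\begin{thm}\label{main}
A finite $p$-group $G$ is metahamiltonian if and only if $G'\le N$
for every non-abelian subgroup $N$ of $G$.
\end{thm}

The difficulty is to exclude $G/N\cong Q_8$. The proof in \cite{AZ}
first describes the normal closures of elements, and shows that the
class of $G$ is at most $3$ by means of the theorem on $2$-Engel
groups and Witt's formula. It then takes a minimal counterexample, a
minimal non-abelian $N$ and a two-generator supplement $H$ to $N$,
and treats five possibilities for $H\cap N$ with the help of the
classification of groups of order $2^4$. We understand that the
containment $G'\le N$ also belongs to the theory of soluble
metahamiltonian groups mentioned above. We have not had access to the
proofs given there, and our comparison is with \cite{AZ}.

In this paper we prove Theorem \ref{main} without a bound on the
class, without minimal non-abelian groups, and without any list of
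small groups. Instead of fixing a supplement, we consider all lifts
$x,y$ of generating pairs of $Q_8$ at once. The elements $xx^y$
generate a normal subgroup $K$, and a one-line calculation gives
$[N,G]\le K$. We then factor out a normal subgroup of index $2$ in
$K$, and ask only whether the image of $N$ is abelian. The reduction
to $Q_8$ is that of \cite{AZ}. Three further devices come from Cases
3--5 of the proof there: testing subgroups $\lg x,b\rg$ with $b\in N$
for normality in a quotient, multiplying a generator by an element of
order $4$, and the diagonal subgroup of $Q_8\times Q_8$.

The bound on the class now follows from Theorem \ref{main} in a few
lines. We also recover the last two results of \cite{AZ} without the
classification of $\mathcal{A}_2$-groups.

\section{Preliminaries}

All groups are finite. We write $x^y=y^{-1}xy$ and
$[x,y]=x^{-1}x^y$. The terms of the lower central series of $G$ are
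$G,G',G_3,\dots$, its class is $c(G)$, and its minimal number of
generators is $d(G)$. A $p$-group is an {\it $\mathcal{A}_2$-group}
if it has a non-abelian subgroup of index $p$ but none of index
$p^2$. Other notation follows \cite{Hup}.

Subgroups and quotients of metahamiltonian groups are clearly
metahamiltonian. We quote one result.

\begin{thm}\label{Dedekind}
{\rm (Dedekind \cite{Ded}; see \cite[III.7.12]{Hup})} Every
Hamiltonian group has a subgroup isomorphic to $Q_8$.
\end{thm}

\begin{lem}\label{quotient}
Let $H$ be a non-abelian subgroup of a metahamiltonian group $G$.
Then $G/H$ is abelian or has a subgroup isomorphic to $Q_8$.
\end{lem}
\demo The subgroups containing $H$ are non-abelian, hence normal. So
$G/H$ is Dedekindian and Theorem \ref{Dedekind} applies. \qed

\begin{lem}\label{split}
Suppose that $G$ is metahamiltonian, $N\unlhd G$ and $G/N\cong Q_8$.
If $G=\lg u,v\rg N$ and $uu^v=vv^u=1$, then $G=\lg u,v\rg\times N$.
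\end{lem}
\demo We have $u^{-2}=[u,v]=v^2$. Thus $v$ both centralizes and
inverts $u^2$, so $u^4=1$ and $|\lg u,v\rg|\le 8$. Since
$\lg u,v\rg$ maps onto $Q_8$, it is a complement to $N$. Being
non-abelian, it is normal. \qed

\section{The derived group of a finite metahamiltonian $p$-group}

\noindent{\bf Proof of Theorem \ref{main}}\hskip10pt A subgroup
containing $G'$ is normal, so the condition is sufficient.
Conversely, suppose that $G$ is metahamiltonian and that $G'\not\le
N$ for some non-abelian subgroup $N$. By Lemma \ref{quotient}, $G/N$
contains a copy of $Q_8$, so $p=2$. Replacing $G$ by the inverse
image of this copy, we may assume that $G/N\cong Q_8$.

Call $(x,y)$ a {\it $Q$-pair} if $G=\lg x,y\rg N$. The first entries
of $Q$-pairs are the elements of order $4$ modulo $N$, and they
generate $G$. Put
$$K=\lg\, xx^y \mid (x,y)\ \hbox{is a $Q$-pair}\,\rg .$$
Then $K\unlhd G$, and $K\le N$ because non-commuting elements of
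$Q_8$ invert each other. If $(x,y)$ is a $Q$-pair and $n\in N$, then
$(x,yn)$ and $(xn,y)$ are $Q$-pairs. Modulo $K$, the first gives
$x^{-1}\equiv x^{yn}\equiv (x^{-1})^n$, so that $N/K$ is central in
$G/K$. The second then gives $1\equiv xn(xn)^y\equiv n^2$. Hence
\begin{equation}\label{central}
[N,G]\le K,\qquad n^2\in K\ \hbox{ for all } n\in N.
\end{equation}

In particular $K\ge N'\ne 1$, so $K$ has a subgroup $L$ of index $2$
which is normal in $G$. We use bars for images in $\og=G/L$. Then
$\ok=\lg t\rg$ is central of order $2$. By (\ref{central}), each
element of $\on$ has at most two conjugates in $\og$. Moreover,
\begin{equation}\label{four}
\bar x^4=1\ \hbox{ for every $Q$-pair } (x,y).
\end{equation}
Indeed, $\bar y$ centralizes $\bar x^2$ because
$x^{-2}\equiv[x,y]\equiv y^2 \pmod K$, and $\bar y$ inverts
$\bar x^2$ because $\bar x^{\bar y}\in\bar x^{-1}\lg t\rg$.

\medskip

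Case 1. $\on$ is abelian.

\medskip

Take a linear character of $\on$ which is non-trivial on $t$, and
regard it as a character of $N$. The quotient of $N$ by its kernel is
cyclic and $N$ is non-abelian, so the kernel contains an element
$b\notin Z(N)$. Then $\lg\bar b\rg\cap\ok=1$, and every coset of $N$
contains an element which does not commute with $b$.

Suppose that $(x,y)$ is a $Q$-pair with $[x,b]\ne 1$ and
$[\bar x,\bar b]=1$. Then $\lg x,b\rg\unlhd G$. By (\ref{four}), its
image $A=\lg\bar x\rg\lg\bar b\rg$ satisfies
$A\cap\on=\lg\bar b\rg$. Therefore
\begin{equation}\label{test}
\lg\bar b\rg\unlhd\og\qquad\hbox{and}\qquad
\bar x\bar x^{\bar y}\in A\cap\ok=1.
\end{equation}
Such a pair exists: $C_{\og}(\bar b)$ contains $\on$ and has index at
most $2$, so it contains a whole coset of order $4$ in $\og/\on$, and
in the corresponding coset of $N$ we can choose $x$ with $[x,b]\ne1$.
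It follows that $[\bar b,\og]\le\lg\bar b\rg\cap\ok=1$. Thus
(\ref{test}) holds for every $Q$-pair with $[x,b]\ne 1$.

Now let $(x,y)$ be a $Q$-pair with $[x,b]=1$. Choose $v\in yN$ with
$[v,b]\ne1$ and put $u=xv$. Then $[u,b]\ne 1$, so (\ref{test})
applies to the $Q$-pairs $(u,v)$ and $(v,u)$. By Lemma \ref{split},
$\lg\bar u,\bar v\rg$ is a normal complement to $\on$. It contains
$\bar x$, so again
$\bar x\bar x^{\bar y}\in\lg\bar u,\bar v\rg\cap\on=1$. Hence all the
generators of $K$ lie in $L$, a contradiction.

\medskip

Case 2. $\on$ is non-abelian.

\medskip

Two non-commuting elements and their product cannot all have square
$1$. So, by (\ref{central}), there is $a\in\on\setminus Z(\on)$ with
$a^2=t$. The centralizer of $a$ has index $2$ in $\og$ and does not
contain $\on$. Hence it maps onto $\og/\on$, and we can choose a
$Q$-pair $(x,y)$ such that $\bar x$ and $\bar y$ commute with $a$.
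Write $\bar x\bar x^{\bar y}=t^i$ and $\bar y\bar y^{\bar x}=t^j$,
and put $u=\bar xa^i$ and $v=\bar ya^j$. Then $uu^v=t^ia^{2i}=1$ and
$vv^u=t^ja^{2j}=1$. By Lemma \ref{split},
$\og=\lg u,v\rg\times\on$.

By Lemma \ref{quotient}, $\on\cong\og/\lg u,v\rg$ has a subgroup
$\lg c,d\rg\cong Q_8$. The elements $uc$ and $vd$ also satisfy the
hypotheses of Lemma \ref{split}. So both $u$ and $uc$ centralize
$\on$, which contradicts $[c,d]\ne1$. \qed

\medskip

This completes the proof of the characterization. We end by deducing
Theorem 3.4, Theorem 3.8 and Corollary 3.9 of \cite{AZ} from it.

\begin{cor}\label{class}
Every finite metahamiltonian $p$-group $G$ has class at most $3$, and
so is metabelian.
\end{cor}
\demo Suppose that $G_4\ne1$, so that $C=C_G(G_3)<G$. If $g\notin C$,
then $\lg g\rg G_3$ is non-abelian and contains $G'$ by Theorem
\ref{main}. Hence $g$ centralizes $G'/G_4$. The elements outside $C$
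generate $G$, so $G_3=G_4\ne1$, which is impossible in a nilpotent
group. Thus $G''\le G_4=1$. \qed

\begin{cor}\label{A2}
Let $G$ be a finite metahamiltonian $p$-group of class $3$ with $G'$
elementary abelian. Then $p$ is odd, $d(G)=2$, and $G$ is an
$\mathcal{A}_2$-group.
\end{cor}
\demo Put $Z=Z(G)$. Since $G_3\le Z$ and $\exp(G')=p$, we have
\begin{equation}\label{power}
[g^p,h]=[g,h,g]^{\binom p2}\quad\hbox{for all } g,h\in G.
\end{equation}

Suppose that $p=2$. As $G/Z$ is non-abelian, there are $g,h$ with
$z:=[g^2,h]\ne1$. Put $c=[g,h]$. By (\ref{power}), $z=[c,g]$ and
$[h^2,g]=[c,h]$, and both are central. Theorem \ref{main} gives
$c\in\lg g^2,h\rg$, say $c=g^{2i}h^jz^k$. Here $j$ is even, since
$\Phi(\lg g,h\rg)$ contains $c$, $g^2$ and $z$ but not $h$. Thus
$z=[c,g]=[h^j,g]=[c,h]^{j/2}$, and so $[c,h]=z$. Replacing $h$ by
$gh$ changes neither $c$ nor $z$, so also $[c,gh]=z$. But
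$[c,gh]=[c,g][c,h]=z^2=1$, a contradiction.

Hence $p$ is odd, and all $p$th powers are central by (\ref{power}).
Let $g$ be any element outside the proper subgroup $C_G(G')$. Put
$M=\lg g\rg G'$ and choose $c\in G'$ with $[c,g]\ne1$. We claim that
$M$ is minimal non-abelian and of index $p$.

If $1\ne[w,g]\in Z$, then the Frattini subgroup
$\lg w^p,g^p,[w,g]\rg$ of $\lg w,g\rg$ lies in $Z$ and has index
$p^2$ in $\lg w,g\rg$. So $\lg w,g\rg$ is minimal non-abelian. By
Theorem \ref{main} it contains the non-abelian group $M$, and
therefore equals $M$. Taking $w=c$, we see that $M$ is minimal
non-abelian of class $2$, with $\Phi(M)\le Z$ and $|M:\Phi(M)|=p^2$.
The abelian subgroup $G'\Phi(M)$ is proper in $M$, so $|G'Z/Z|\le p$.
Hence the subgroup $D=\{w\in G\mid [w,g]\in Z\}$ has index at most
$p$. For $w\in D$, at least one of $[w,g]$ and $[cw,g]$ is a
non-trivial element of $Z$, so $w\in M$. Thus $D\le M<G$, which
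proves the claim.

As $M/G'$ is cyclic of index $p$ in $G/G'$, we get $d(G)=2$. Let $H$
be a maximal subgroup of $G$. If $H$ does not centralize $G'$, then
$H$ is minimal non-abelian by the claim. Otherwise $\Phi(G)\le Z(H)$
and $|H:\Phi(G)|=p$, so $H$ is abelian. Hence $G$ is an
$\mathcal{A}_2$-group. \qed

\begin{thebibliography}{9}

\bibitem{AZ} L. An and Q. Zhang, On finite metahamiltonian
$p$-groups, arXiv:1410.5989 (2014).

\bibitem{BFT} M. Brescia, M. Ferrara and M. Trombetti, The structure
of metahamiltonian groups, {\it Japan. J. Math.} {\bf 18} (2023),
1--65.

\bibitem{Ded} R. Dedekind, \"Uber Gruppen, deren s\"amtliche Teiler
Normalteiler sind, {\it Math. Ann.} {\bf 48} (1897), 548--561.

\bibitem{DGM} M. De Falco, F. de Giovanni and C. Musella,
Metahamiltonian groups and related topics, {\it Int. J. Group Theory}
{\bf 2} (2013), 117--129.

\bibitem{FA} X. Fang and L. An, A classification of finite
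metahamiltonian $p$-groups, {\it Commun. Math. Stat.} {\bf 9} (2021),
239--260; arXiv:1310.5509.

\bibitem{Hup} B. Huppert, {\it Endliche Gruppen I}, Springer, Berlin,
1967.

\bibitem{KS} N. F. Kuzennyi and N. N. Semko, Structure of solvable
nonnilpotent metahamiltonian groups, {\it Math. Notes} {\bf 34}
(1983), 572--577.

\bibitem{RS} G. M. Romalis and N. F. Sesekin, Metahamiltonian groups
I, {\it Mat. Zap. Ural. Univ.} {\bf 5} (1966), no. 3, 45--49.

\end{thebibliography}

\end{document}
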